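# Optimal global control via borrowed actuators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Globally driven processors need few control lines, but existing designs based on local interactions spend of order $N$ control steps on a generic gate of an $N$-qubit circuit. We reduce this cost to $O(\log N)$, averaged over the circuit, without auxiliary qubits. The processor is an open chain of $N$ qubits with always-on nearest-neighbor ZZ coupling and two global drive lines. It runs any circuit of $S$ gates on $N$ qubits, with arbitrary connectivity, in $O(N+S\log N)$ pulses. In the rotating-wave model the execution is exact at any fixed ratio of coupling to drive strength, so no blockade limit is needed. The computational qubits act as actuators for one another and form two conveyor belts that move independently. We prove a matching lower bound for controllers with a finite pulse alphabet. As an application, the same chain runs dense circuits on grids of any fixed dimension at constant cost per gate.

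## I. Introduction

In a globally controlled quantum processor [1,2], a few signals drive all the qubits, and the static structure of the device determines where they act. The number of control lines then stays constant as the register grows. The idea has been developed for Rydberg atoms [3] and for superconducting qubits with always-on ZZ coupling [4–6]. Menta *et al.* [7] added *quantum actuators*: auxiliary qubits that hold no data and that mediate gates, freeze regions, or connect modules. Their most economical processor stores $N$ computational qubits in $2N+1$ physical ones. It uses two drive lines plus one for the actuator, and it operates in the blockade limit.

Later work has addressed some of these costs. The ring of Ref. [8] has no auxiliary qubits. It uses switchable exchange couplings, four global channels and one locally controlled site. Werner [10] treats finite Ising coupling under a single global field, with a coupling strength that grows polynomially with the size of the computation.

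Time remains expensive. In all these designs, a qubit may have to travel a distance of order $N$ before a gate can act on it. The same factor appears in the fault-tolerant processor of Pattison, Haah and Preskill [9], whose noise-free version takes $O(N^2)$ steps for a layer of gates with arbitrary connectivity. They reach polylogarithmic time per gate by adding on-chip wires that carry classical signals instantaneously. They also point out that naming the operands of a gate already takes $\Omega(\log N)$ time.

Here we show that, for coherent dynamics, the logarithmic cost can be attained in one dimension with nearest-neighbor couplings alone. We use the Hamiltonian of Ref. [7] without its blockade approximation. A chain of **$N$ physical qubits with two global lines** implements every $S$-gate circuit on $N$ qubits **exactly, in $O(N+S\log N)$ pulses** of bounded amplitude and duration. The numbers of qubits and lines are minimal in this model. For finite pulse alphabets, the number of pulses is optimal up to a constant factor.

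The main observation is that the linear slowdown comes from moving the whole register rigidly. If two halves of the register move independently, one pass can collect the operands of many future gates. Doing this at every length scale leaves a logarithmic cost per gate. This scheduling idea adapts the classical two-tape simulations of Hennie and Stearns [11] and of Pippenger and Fischer [12]. Our version is reversible and needs no workspace.

Section II recalls the model and quantifies the cost of rigid transport. Section III constructs the processor and proves the upper and lower bounds. Section IV gives applications, and Sec. V discusses limitations.

## II. Global quantum computation

### A. Model and control structure

Following Refs. [4–7], qubits occupy the vertices of a graph and are divided into species, subject to two rules:

- **(P1)** coupled qubits belong to different species;
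- **(P2)** a single line drives all the qubits of a species.

Let $X_j,Y_j,Z_j$ be the Pauli operators of qubit $j$. Let $n_j=|1\rangle\langle1|_j=(1-Z_j)/2$ project on its excited state, and put $\sigma_\phi=e^{i\phi}|0\rangle\langle1|+\mathrm{h.c.}$ In the rotating frame, after the rotating-wave approximation and with $\hbar=1$, the Hamiltonian is [7]

$$
H(t)=\sum_\chi\sum_{j\in\chi}\frac{r_j\Omega_\chi(t)}{2}\,\sigma^{(j)}_{\phi_\chi(t)}+2\zeta\sum_{\langle i,j\rangle}n_in_j .\tag{1}
$$

The controls are the amplitude $\Omega_\chi$ and the phase $\phi_\chi$ of each species $\chi$. The factor $r_j$ is fixed at fabrication. It equals $1$ for a *regular* qubit and $2$ for a *crossed* qubit. We take $\zeta>0$.

A *pulse* is a waveform applied to one line while the others are off. The word "exact" always refers to Eq. (1), and identities between operations on the register hold up to a global phase.

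### B. Effective control dynamics

Consider a chain with two species, and drive species $\chi$. Every bond has exactly one endpoint in $\chi$. Hence $H=\sum_{j\in\chi}h_j$, with

$$
h_j(t)=\frac{r_j\Omega_\chi(t)}{2}\,\sigma^{(j)}_{\phi_\chi(t)}-\zeta k_jZ_j+\zeta k_j .\tag{2}
$$

Here $k_j=n_{j-1}+n_{j+1}$ counts the excited neighbors, and a missing neighbor contributes zero.

The operators $k_j$ are conserved during the pulse, and terms $h_j$ with different $j$ commute at all times. Let $P_{j,k}$ project on $k_j=k$. A pulse of duration $\tau$ then has the propagator

$$
U_\chi=\prod_{j\in\chi}\ \sum_{k=0}^{2}e^{-i\zeta\tau k}\,u^{(j)}_{r_j,k}\,P_{j,k},\tag{3}
$$

where $u_{r,k}\in SU(2)$ is generated by $\tfrac12 r\Omega_\chi(t)\sigma_{\phi_\chi(t)}-\zeta kZ$. Whatever the length of the chain, a pulse is described by its duration and by six $2\times2$ matrices, one for each *sector* $(r,k)$.

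The blockade approximation of Refs. [4–7] neglects transitions in the sectors with $k\neq0$, which requires $\zeta\gg\Omega_\chi$. We keep all six sectors.

### C. Globally driven geometries

Table I compares the relevant architectures. In the belt and ring designs, the data circulate rigidly past a fixed gate zone. In the frame of the data, the gate zone walks around a ring of cells. If there are two counter-rotating tracks, one of them is numbered backward.

No scheduling can make such a protocol fast for all circuits. This follows from a standard cut argument, analogous to Hennie's bound for one-tape machines [13].

**Proposition 1.** *Consider a ring of $m$ cells, with $m$ even. Each cell holds at most $\kappa$ qubits, at least one of them computational, and any auxiliary qubits start in a product state. Suppose each gate acts on at most $\rho$ consecutive cells. Then a layer of $m/2$ CZ gates, one between each pair of opposite cells, requires at least $m^2/(4\kappa\rho^2)$ gates.*

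*Proof.* There are $m/2$ ways to cut the ring into two equal arcs. Start all computational qubits in $|+\rangle$. The output has Schmidt rank at least $2^{m/2}$ across each cut. A gate acting across a cut multiplies the rank by at most $2^{\kappa\rho}$, and other gates leave it unchanged. Each cut is therefore crossed by at least $m/(2\kappa\rho)$ gates, while each gate crosses fewer than $\rho$ cuts. ∎

Rigid transport with a bounded number of gates per step thus costs $\Omega(N)$ steps per gate in the worst case, even on average over a full layer.

| Architecture | Control lines | Physical qubits | Steps per gate |
|---|---|---|---|
| Ladder [4,6] (with actuators [7]) | 2 or 3 (+1) | $2N^2+4N-1$ | $\Omega(N)$ |
| Conveyor belt [5,6] (with actuator [7]) | 2 (+1) | $4N+1$ or $2N+1$ | $\Omega(N)$ |
| Ring [8] | 4 global, plus local control | $N$ | $\Omega(N)$ |
| Clocked tapes, noise-free version [9] | $O(1)$, plus a clock | $O(N)$ | $\Omega(N)$ |
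| **This work** | **2** | $N$ | $O(\log N)$ |

**Table I.** Resources for $N$ computational qubits. The last column refers to worst-case circuits with arbitrary connectivity, compiled as in the cited works. The final entry is an average over a circuit with $S\ge N/\log N$ gates. The first two rows assume the blockade limit.

## III. Global control via borrowed actuators

### A. Borrowed actuators

The actuators of Ref. [7] are prepared in known states and hold no data. We drop both requirements, as is done for the work qubits of Barenco *et al.* [14].

> **Definition 1 (Borrowed actuator).** A borrowed actuator is a computational qubit that conditions or relays an operation on other qubits, in a pulse sequence whose net action on it is the identity. Its state may be unknown and entangled with the rest of the register.

The processor is an open chain of $N=4J$ qubits with the period-four pattern

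$$
\underset{a_1}{A}-\underset{b_1}{B}-\underset{c_1}{A^\times}-\underset{d_1}{B^\times}-\underset{a_2}{A}-\underset{b_2}{B}-\cdots-\underset{c_J}{A^\times}-\underset{d_J}{B^\times},\tag{4}
$$

where $\times$ marks crossed qubits. The labels $a_i,b_i,c_i,d_i$ stand for the sites $4i-3,\dots,4i$. Every site holds a computational qubit. Other register sizes are handled by adding at most three idle qubits.

For $p=1,\dots,4$, the *class* $\mathcal C_p$ consists of the sites $j\equiv p\pmod 4$. The corresponding bonds form the set $E_p=\{(j,j+1):j\in\mathcal C_p,\ j<N\}$. Class indices are read modulo 4. Each class is identified by its species and its value of $r$.

### B. Integration within a processor

The construction has three steps, concerning pulses, transport and scheduling.

> **Conceptual step 1 (Exact conditional rotations).** At finite coupling, the six sectors can be steered independently. The number of excited neighbors then selects the rotation applied to a qubit, with no error.

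Reductions of fixed-ZZ dynamics to small commuting blocks have been used for pulse design in Refs. [15,16]. Reference [17] notes that full blockade is not a prerequisite for global control. The argument below is a finite version of ensemble controllability [18].

**Lemma 1.** *For every $\zeta>0$ and $\Omega_0>0$ there is a time $\tau_0$ with the following property. Given a species $\chi$ and any six matrices $u_{r,k}\in SU(2)$, some pulse with $\Omega_\chi\le\Omega_0$ and duration at most $\tau_0$ implements*

$$
\prod_{j\in\chi}\ \sum_{k=0}^{2}u^{(j)}_{r_j,k}\,P_{j,k}.\tag{5}
$$

*The waveform does not depend on $N$.*

*Proof.* By Eq. (3), a pulse defines an element $(e^{-i\zeta\tau};u_{r,k})$ of the compact connected group $\mathcal G=U(1)\times SU(2)^6$. We use three settings of the line: off, and amplitude $\Omega_0$ with phase $0$ or $-\pi/2$. Their Hermitian generators are

$$
D=(\zeta;\,-\zeta kZ),\qquad D+\tfrac{\Omega_0}{2}(0;\,rX),\qquad D+\tfrac{\Omega_0}{2}(0;\,rY),
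$$

where the second entry is a function of $(r,k)$.

The Lie algebra they generate contains $(0;rX)$ and $(0;rY)$. Commutators give $(0;r^2Z)$, and then $(0;r^3X)$ and $(0;r^3Y)$. Up to a nonzero constant, a commutator with $D$ multiplies by $k$ and exchanges $X$ with $Y$. The algebra therefore contains $(0;fX)$ and $(0;fY)$ for

$$
f\in\{r,\ kr,\ k^2r,\ r^3,\ kr^3,\ k^2r^3\}.
$$

These six functions span all real functions on $\{1,2\}\times\{0,1,2\}$. We thus obtain $X$ and $Y$ in each sector separately, and hence $\mathfrak{su}(2)^{\oplus6}$. Together with $D$, this is the whole Lie algebra of $\mathcal G$.

We now use the controllability theorem of Jurdjevic and Sussmann [19]: if a family generates the Lie algebra of a compact connected Lie group, then every group element is a finite product of exponentials of members of the family, with nonnegative times.

To bound the duration uniformly, let $\mathcal R_\nu$ be the set of products of $\nu$ such exponentials, each with time in $[0,1/\zeta]$. These sets are compact and increasing, and they cover $\mathcal G$. By Baire's theorem, one of them has nonempty interior. Finitely many translates of it cover $\mathcal G$, and each translating element lies in some $\mathcal R_\nu$. Hence $\mathcal G=\mathcal R_{\nu_0}$ for some $\nu_0$. Choosing the target $(1;u_{r,k})$ gives Eq. (5), with $\tau_0=\nu_0/\zeta$. ∎

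*Closed-form realization.* Lemma 1 is an existence statement. At one amplitude the waveforms can be written down, using the known technique of letting detuned transitions complete whole Rabi cycles [20]. Choose $k_0\in\{0,1,2\}$ and apply a segment with

$$
\Omega_\chi=\frac{\sqrt{105}}{4}\,\zeta,\qquad \tau=\frac{8\pi}{\zeta},\qquad \phi_\chi(t)=\phi+2\zeta k_0t .\tag{6}
$$

Pass to the frame $e^{-2i\zeta k_0nt}$, which returns to the identity at $t=\tau$. With $\delta=k-k_0$, the Hamiltonian of sector $(r,k)$ becomes

$$
\tfrac12r\Omega_\chi\sigma_\phi-\zeta\delta Z+\zeta\delta .
$$

The scalar term contributes $e^{-8\pi i\delta}=1$. The remainder has eigenphases $\pm\pi\sqrt{105r^2+64\delta^2}$. For $(r,|\delta|)=(1,1),(1,2),(2,1),(2,2)$, the square root equals $13,19,22,26$, respectively. Every sector with $k\ne k_0$ therefore acquires only the sign $(-1)^r$. The sector $k_0$ is rotated by

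$$
R_\phi=e^{-ir\beta\sigma_\phi},\qquad \beta=(\sqrt{105}-10)\pi\approx44.45^\circ .
$$

An even number of segments acts only on $k=k_0$. This is an exact blockade, although $\Omega_\chi>\zeta$.

It remains to separate $r=1$ from $r=2$. Call a matrix $g_\phi=e^{-i\gamma\sigma_\phi}$ *equatorial*. Equatorial matrices are characterized in $SU(2)$ by $ZgZ=g^{-1}$, so a palindromic product of them is equatorial. A common shift of all phases turns the axis of the product at will. Moreover,

$$
\tfrac12\operatorname{tr}(g_0g_\psi^2g_0)=\cos^22\gamma-\sin^22\gamma\,\cos\psi .
$$

If $\sin2\gamma\ne0$, these four-letter words give all sufficiently small equatorial rotations. Repetition and Euler angles then give all of $SU(2)$ with boundedly many words.

First take $g=R$ to set $u_{2,k_0}$. This is possible because $\sin4\beta\neq0$. To correct $u_{1,k_0}$ afterward, take for $g$ the phase-shifted copies of $(R_0R_{\psi_0}R_0)^2$, where

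$$
\cos\psi_0=\frac{\cos4\beta}{2\sin^22\beta}\approx-0.500 .
$$

We have

$$
\tfrac12\operatorname{tr}(R_0R_{\psi_0}R_0)=\cos r\beta\,\big(\cos2r\beta-2\sin^2\!r\beta\,\cos\psi_0\big).
$$

For $r=2$ this vanishes, so $g=-1$ and the four-letter words are trivial. For $r=1$ it is approximately $0.364$. This differs from $0$, $\pm1/\sqrt2$ and $\pm1$, so $\sin2\gamma\ne0$. Repeating the procedure for the three values of $k_0$ realizes Eq. (5).

> **Conceptual step 2 (Two independent belts).** The chain contains two closed conveyor belts. Either one can advance while the qubits of the other serve as borrowed actuators. The end of the chain provides a gate zone without a local control line.

Transport by alternating swap layers is used in Refs. [5,6,8]. Addressing through the end of a chain goes back to Refs. [1,21,22]. What we need in addition is that the two belts move independently.

Let $\Lambda_1$ and $\Lambda_2$ move qubit states along the cycles

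$$
\begin{aligned}
\Lambda_1&:\ a_1\to a_2\to\dots\to a_J\to b_J\to\dots\to b_1\to a_1,\\
\Lambda_2&:\ c_1\to c_2\to\dots\to c_J\to d_J\to\dots\to d_1\to c_1,
\end{aligned}\tag{7}
$$

each acting as the identity on all other sites. An *instruction* is either a shift $\Lambda_1^{\pm1}$ or $\Lambda_2^{\pm1}$, or an arbitrary two-qubit gate on the sites $a_1$ and $c_1$.

**Lemma 2.** *Every instruction can be implemented exactly by at most $C_0$ pulses of Lemma 1, where $C_0$ is an absolute constant.*

*Proof.* We build the instructions in four stages.

*(i) Bond layers.* Write $v^{[p]}$ for a single-qubit gate $v$ applied to every site of $\mathcal C_p$. By Lemma 1, one pulse implements $v^{[p]}$, and one pulse implements

$$
F_p(\theta)=\exp\Big(-i\theta\sum_{j\in\mathcal C_p}k_jZ_j\Big).
$$

For $j\in\mathcal C_p$, conjugation by $X^{[p+1]}$ flips the right neighbor, if there is one, and leaves the left neighbor unchanged. In the following spin echo the left neighbor therefore cancels. Since $2n_{j+1}-1=-Z_{j+1}$,

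$$
G_p(\theta):=F_p(\theta)\,X^{[p+1]}F_p(-\theta)\,X^{[p+1]}=\prod_{(j,j+1)\in E_p}e^{i\theta Z_jZ_{j+1}} .\tag{8}
$$

*(ii) Swap layers.* Conjugating $G_p(\pi/4)$ by $v^{[p]}v^{[p+1]}$, for suitable $v$, replaces $ZZ$ by $XX$ or $YY$. On sites not covered by $E_p$, the conjugating gates cancel. Up to a phase, $\mathrm{SWAP}=e^{i\pi(XX+YY+ZZ)/4}$, and the three terms commute. Twenty pulses thus implement

$$
\Sigma_p=\prod_{(j,j+1)\in E_p}\mathrm{SWAP}_{j,j+1}.
$$

*(iii) Shifts.* The product $Q=\Sigma_2\Sigma_3\Sigma_2$ exchanges $b_i$ with $d_i$ for every $i$. The product $Q'=\Sigma_1\Sigma_2\Sigma_1$ exchanges $a_i$ with $c_i$. The layer $\Sigma_4$ exchanges $d_i$ with $a_{i+1}$ for $i<J$.

It follows that $Q\Sigma_4Q$ exchanges $b_i$ with $a_{i+1}$, and that $Q'\Sigma_4Q'$ exchanges $d_i$ with $c_{i+1}$. Each fixes all other sites. We claim that

$$
\Lambda_1=Q\Sigma_4Q\,\Sigma_1,\qquad \Lambda_2=Q'\Sigma_4Q'\,\Sigma_3 .\tag{9}
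$$

Indeed, the first product sends $a_i\to b_i\to a_{i+1}$ for $i<J$, and $b_i\to a_i\to b_{i-1}$ for $i>1$. At the ends it sends $a_J\to b_J$ and $b_1\to a_1$. The second product acts in the same way on the sites $c_i,d_i$.

*(iv) The gate zone.* The bonds $E_4$ cover every site of $\mathcal C_1\cup\mathcal C_4$ except $1$ and $N$. Hence

$$
K:=Z^{[1]}Z^{[4]}G_4(\pi/2)=Z_1Z_N .
$$

Because $N\notin\mathcal C_1$,

$$
(e^{-i\theta X/2})^{[1]}\,K\,(e^{i\theta X/2})^{[1]}\,K=e^{-i\theta X_1}.\tag{10}
$$

The same identity holds with $Y$ in place of $X$. Euler angles give any gate on site 1, and conjugation by $\Sigma_1$ gives any gate on site 2. A further echo isolates the first bond:

$$
G_1(\theta/2)\,X_1\,G_1(-\theta/2)\,X_1=e^{i\theta Z_1Z_2}.\tag{11}
$$

Every two-qubit unitary equals $e^{i(\theta_1XX+\theta_2YY+\theta_3ZZ)}$ up to single-qubit gates before and after it [23]. Any gate on sites 1 and 2 therefore takes a bounded number of pulses. Conjugation by $\Sigma_2$ moves it to the sites $a_1=1$ and $c_1=3$. ∎

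> **Conceptual step 3 (Collecting operands at every scale).** One pass of the belts brings the operands of a whole block of gates closer to the gate zone. Halving the block and its working region together costs a constant per gate at each scale.

*Formal realization.* Each belt has $m=N/2$ sites. For $0\le x<m$, let *slot* $(1,x)$ be the site that $\Lambda_1^x$ carries to $a_1$. Define slot $(2,y)$ in the same way, using $\Lambda_2$ and $c_1$. If $V$ is a gate in the gate zone, then

$$
\Lambda_1^{-x}\Lambda_2^{-y}\,V\,\Lambda_1^{x}\Lambda_2^{y}\tag{12}
$$

applies $V$ to the slots $(1,x)$ and $(2,y)$, and to nothing else.

The two shifts commute, so in a product of such gates the intermediate shifts telescope. Call a list of $s$ gates a *sweep* if $x_1\le\dots\le x_s$ and $y_1\le\dots\le y_s$. A sweep costs

$$
s+2x_s+2y_s\tag{13}
$$

instructions, including the return of both belts to their starting positions.

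Let the *window* $W_w$ consist of the $2w$ slots with index less than $w$.

**Lemma 3.** *Let $h<w\le\min(2h,m)$, and mark at most $h$ slots of $W_w$. There is a product $\Pi$ of disjoint swaps within $W_w$ that maps all marked slots into $W_h$ and costs at most $13h$ instructions.*

*Proof.* Suppose $t$ marked slots of belt 1 lie outside $W_h$. Then at most $h-t$ slots of belt 2 are marked, so at least $t$ of its slots inside $W_h$ are unmarked. Pair the $t$ outer marked slots with $t$ of these, in increasing order of index, and swap each pair. This is a sweep with fewer than $2w+2h\le6h$ shifts.

Do the same with the belts interchanged. The two sweeps involve disjoint sets of slots and contain at most $h$ swaps in total. ∎

**Lemma 4.** *Any circuit of $S$ one- and two-qubit gates on the $N$ sites can be implemented by at most $52\,S\log_2N+26\,N$ instructions.*

*Proof.* A gate whose operands lie in $W_2$ costs at most five instructions. For a single-qubit gate, or for operands on different belts, this follows from Eq. (12). If both operands lie on one belt, swap the two slots of index 0, apply the gate using Eq. (12), and swap back. This takes three gates and two shifts.

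Put $\lambda=\lceil\log_2m\rceil$. If $\lambda=1$, every slot lies in $W_2$ and we are done. Otherwise, for each $\ell=2,\dots,\lambda$, cut the gate list into consecutive *$\ell$-blocks* of $2^{\ell-2}$ gates, the last possibly shorter. An $\ell$-block has at most $2^{\ell-1}$ operands. For $\ell>2$ it consists of at most two $(\ell-1)$-blocks.

Let $w_\ell=\min(2^\ell,m)$. An $\ell$-block whose operands lie in $W_{w_\ell}$ is executed as follows.

1. Mark its operands, and apply the permutation $\Pi$ of Lemma 3 with $w=w_\ell$ and $h=2^{\ell-1}$.
2. Relabel the operands by $\Pi$. If $\ell>2$, execute the $(\ell-1)$-blocks in order by this same procedure. If $\ell=2$, apply the single gate, which now lies in $W_2$.
3. Apply $\Pi$ again.

Step 1 places the operands in $W_{w_{\ell-1}}$, as step 2 requires. Let $U$ be the unitary of the block. By induction on $\ell$, step 2 implements $\Pi U\Pi$. Since $\Pi^2=1$, the three steps together implement $U$.

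The window $W_{w_\lambda}$ is the whole register. Executing the $\lambda$-blocks in order therefore implements the circuit, and every qubit ends at its original site. The number of instructions is at most

$$
5S+\sum_{\ell=2}^{\lambda}26\cdot2^{\ell-1}\Big\lceil\frac{S}{2^{\ell-2}}\Big\rceil
\le5S+52S(\lambda-1)+26\cdot2^{\lambda}.
$$

The claim follows from $2^\lambda<2m=N$. ∎

### C. Resource requirements and optimality

**Theorem 1.** *Fix $\zeta>0$ and $\Omega_0>0$. On the chain (4), every circuit of $S$ one- and two-qubit gates, with operands chosen arbitrarily among all $N$ qubits, is implemented exactly by at most*

$$
C_0\,(52\,S\log_2N+26\,N)\tag{14}
$$

*pulses on the two global lines. Each pulse has amplitude at most $\Omega_0$ and duration at most $\tau_0(\zeta,\Omega_0)$. If the gates come from a fixed finite set, the pulses come from a finite set independent of $N$ and $S$.*

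*Proof.* Combine Lemmas 1, 2 and 4. The schedule uses only shifts, swaps and the gates of the circuit, and the waveforms for these instructions do not depend on $N$. ∎

A circuit that touches every qubit has $S\ge N/2$. Its average cost is therefore $O(\log N)$ per gate, both in pulses and in physical time.

The number of qubits is minimal by dimension counting. The number of lines is minimal under (P1) and (P2), since any coupling requires two species.

For the number of pulses, consider an arbitrary device with a fixed encoding and decoding of $N$ qubits. Its controller sends words over a fixed alphabet of $q\ge2$ pulses. Say that a word *approximates* a unitary if, for every input state, the output is at trace distance less than $1/2$ from the ideal one. Orthogonal states are at distance 1. Part (a) below is a counting version of the addressing argument in Ref. [9]. It holds even when the circuit is optimized as a whole.

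**Theorem 2.**

*(a) There is an absolute constant $C_2>0$ such that the following holds for all sufficiently large $N$ and $S$ with $S\le2^{\sqrt N}$. On any such device, approximating some circuit of at most $S$ gates from $\{\mathrm H,\mathrm T,\mathrm{CNOT}\}$ requires at least*

$$
C_2\,\frac{S\log N}{\log q}-1
$$

*pulses, whatever the geometry and the number of auxiliary qubits.*

*(b) On the chain (4), implementing a CNOT between sites $1$ and $N$ requires at least $(N-1)/2$ pulses of any shape.*

*Proof.* (a) On $N\ge5$ qubits, a NOT with $t$ controls, where $3\le t\le\lceil N/2\rceil$, is a product of $4(t-2)$ Toffoli gates [14, Lemma 7.2]. Each Toffoli gate is a fixed product of our elementary gates. Hence, for $4\le d\le\sqrt N$, the phase gate $(-1)^{x_{i_1}\cdots x_{i_d}}$ costs at most $C_1d$ gates, with $C_1\geq1$ an absolute constant.

Choose

$$
d=\max\Big\{4,\Big\lceil\frac{4\log S}{\log N}\Big\rceil\Big\},\qquad s=\Big\lfloor\frac{S}{C_1d}\Big\rfloor .
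$$

Then $s\le S\le N^{d/4}$. The hypothesis $S\le 2^{\sqrt N}$ gives $d\le\sqrt N$ for large $N$. We also have $S\ge C_1d$. For $d=4$ this holds because $S$ is large, and for $d>4$ it holds because $S>N\ge C_1\sqrt N$. Thus $s\ge S/(2C_1d)$.

There are $\binom Nd\ge(N/d)^d\ge N^{d/2}$ multilinear monomials of degree $d$. Distinct sets of $s$ monomials sum modulo 2 to distinct Boolean functions $f$, all with $f(0)=0$. Each unitary $U_f|x\rangle=(-1)^{f(x)}|x\rangle$ has a circuit of at most $S$ gates. The number of these unitaries is at least

$$
(N^{d/2}/s)^s\ge N^{ds/4}\ge N^{S/(8C_1)}.
$$

If $f(x)\ne f'(x)$, then $U_f$ and $U_{f'}$ send $(|0\rangle+|x\rangle)/\sqrt2$ to orthogonal states. No word can approximate both. There are fewer than $q^{L+1}$ words of length at most $L$, which proves (a) with $C_2=1/(8C_1)$.

(b) By Eq. (3), a pulse is a product of commuting unitaries, each acting on at most three consecutive sites. It extends the support of an operator by at most two sites in each direction. The CNOT from site $1$ to site $N$ maps $Z_N$ to $Z_1Z_N$, so it needs at least $(N-1)/2$ pulses. ∎

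For this gate set and in this range of $S$, the worst-case pulse count of the chain with a fixed finite alphabet is therefore $\Theta(N+S\log N)$. Once $S\ge N/\log N$, neither auxiliary qubits nor long-range couplings can improve it by more than a constant factor.

## IV. Applications in global quantum computing

### A. Programmability

In Ref. [7], freezing a region takes one actuator for each of its qubits and an additional line for the region. On the chain, the active set is chosen in software, and the cost per gate depends only on its size.

**Corollary 1.** *A circuit of $S$ gates on any $M\ge2$ of the $N$ qubits can be implemented by $O(N+S\log M)$ pulses. The net action on all other qubits is exactly the identity.*

*Proof.* Let $\mu=\lceil\log_2M\rceil$. If $\mu\ge\lambda$, apply Theorem 1. Otherwise, mark the $M$ qubits and apply Lemma 3 with $h=2^{\lambda-1},2^{\lambda-2},\dots,2^\mu$ in turn. This brings them into $W_{2^\mu}$ in at most $13N$ instructions. Run the procedure of Lemma 4 from level $\mu$, and then undo the initial permutations. ∎

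The inactive states are carried around the belts and restored, so they remain exposed to any transport errors.

### B. Connectivity

For circuits with geometric structure, the logarithm disappears.

**Corollary 2.** *Let the $N$ qubits of a circuit be the vertices of a rectangular grid in $d$ dimensions. With a suitable fixed assignment of vertices to sites, any layer of disjoint single-qubit and nearest-neighbor gates costs $O(dN)$ pulses. The gates in the layer may all be different.*

*Proof.* Color the grid as a checkerboard. Since $N$ is even, each color has $N/2$ vertices. Place the black vertices on belt 1 and the white vertices on belt 2, both in lexicographic order.

Divide the two-qubit gates into $2d$ groups, according to the displacement from the black operand to the white one. Translations preserve lexicographic order, so each group is a sweep. The single-qubit gates form one further sweep with $x_i=y_i$. By Eq. (13), each sweep costs $O(N)$ instructions. ∎

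Dense layers on a grid of any fixed dimension thus run on the one-dimensional chain at constant cost per gate.

## V. Discussion

A chain with fixed ZZ couplings and two global lines runs arbitrary circuits with no qubit overhead and with logarithmic time overhead. Relative to Ref. [7], the construction removes the auxiliary qubits, the actuator line and the blockade approximation. Zero qubit overhead was already achieved in Ref. [8], with a single species but with local control and more channels. Relative to both, the worst-case average cost per gate falls from order $N$ to order $\log N$.

The results have the following limits.

- **Ideal model.** Exactness refers to Eq. (1). Counter-rotating terms, higher levels, parameter disorder and decoherence are not included. Unlike Ref. [9], we prove no fault-tolerance threshold.
- **Large constants.** A shift, as constructed here, takes 160 composite pulses. The advantage is asymptotic, and we do not claim a speedup for small devices.
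- **Averaged cost.** The schedule requires the operands of the gates to be known in advance. An isolated long-range gate still costs order $N$ pulses, by Theorem 2(b).
- **Finite alphabet.** Theorem 2(a) does not cover analog controls of unlimited precision.

Lemmas 3 and 4 use only two independently movable belts and one gate zone. They therefore apply to any platform that supplies these operations, including operations on encoded qubits. It remains open whether they can be combined with error correction to give polylogarithmic time overhead in a strictly local, fault-tolerant processor with a constant number of lines. It is also open whether Theorem 1 holds on a two-species chain without crossed qubits.
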